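\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,urlcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\rk}{\operatorname{rk}}\newcommand{\id}{\mathrm{id}}

\title[Discriminant triviality in $K3^{[n]}$-type]{A Short Proof That Finite Symplectic Groups in $K3^{[n]}$-Type Act Trivially on Discriminant Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We simplify Fu, Wang and Zheng's proof of a theorem stated by Mongardi: on a hyperk\"ahler manifold of $K3^{[n]}$-type, a finite symplectic group acts trivially on the discriminant groups of the second cohomology and of the coinvariant lattice. Their case-by-case study of hyperbolic lattices is replaced by one lemma on reflection chambers, applied to Vinberg's chambers and to nef cones of K3 surfaces with an involution.
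\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
A finite group $G$ of symplectic automorphisms of a hyperk\"ahler manifold $X$ is usually studied through its coinvariant lattice
\[
 S_G(H^2(X,\Z))=(H^2(X,\Z)^G)^\perp .
\]
When $X$ is of $K3^{[n]}$-type, Mongardi \cite{Mon} embeds this lattice, up to sign, in the Leech lattice. His argument requires $G$ to act trivially on the discriminant group, which we denote by $A_L=L^\vee/L$ for a lattice $L$.

By Markman \cite[Lemma~9.2]{Mar}, an automorphism of $X$ acts on $A_{H^2(X,\Z)}$ by a sign. The negative sign is excluded for elements of $G$ in \cite[Lemmas~23 and 24]{Mon}. Fu, Wang and Zheng \cite{FWZ} found a gap in that argument and gave a complete proof; they also report an unpublished repair by Mongardi. The purpose of this note is to give a simpler proof.

\begin{theorem}\label{thm:main}
A finite group $G$ of symplectic automorphisms of a hyperk\"ahler manifold $X$ of $K3^{[n]}$-type acts trivially on $A_{H^2(X,\Z)}$ and on $A_{S_G(H^2(X,\Z))}$.
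\end{theorem}

As in \cite{FWZ}, we deduce this from a statement about the even unimodular lattice $M$ of signature $(4,20)$. A lattice is \emph{hyperbolic} if its signature is $(1,s)$ with $s\ge0$.

\begin{definition}
Let $v$ be a vector of positive square in a hyperbolic lattice $N$. A \emph{short vector} for $(N,v)$ is an element $a\in N\setminus\Q v$ with $a^2\ge-2$ and $|(a,v)|\le v^2/2$.
\end{definition}

\begin{theorem}\label{thm:lattice}
Let $v\in M$ be primitive with $v^2=2(n-1)\ge4$. Let $F\in O(M)$ be an isometry of finite order that sends $v$ to $-v$ and is the identity on a positive-definite three-space in $M_\R$. Then the hyperbolic lattice $N=(M^F)^\perp$ contains a short vector for $(N,v)$.
\end{theorem}
\begin{proof}
An odd power of $F$ satisfies the same hypotheses, and its coinvariant lattice is contained in $N$. So we may assume that the order of $F$ is a power of two. Order two is treated in Proposition~\ref{prop:two}, and the other orders in Proposition~\ref{prop:higher}.
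\end{proof}

Our main tool is Lemma~\ref{lem:root}: if the simple roots of a suitable chamber of $N\oplus\langle-2\rangle$ have small mutual products, then one of them projects to a short vector of $N$. It is a coordinate-free form of the device of appending a coordinate $n/2$ to $v$, used for four pairs of invariants in \cite[Lemma~2.4]{FWZ}. With Vinberg's chambers, it settles at once all involutions with $\rk N\le15$. For larger rank we keep the packing argument of \cite[Lemma~2.1 and Remark~2.3]{FWZ}, which was inspired by \cite{GGOV}. In that range Blichfeldt's classical bound suffices.

For higher orders we follow \cite[\S~3]{FWZ} in passing to a unimodular lattice $K$ of rank $16$. The two constructions that finish order eight, halving $v$ and changing the sign of a coordinate, also come from there. The main change is the proof of Proposition~\ref{prop:K3}, which is \cite[Theorem~3.6]{FWZ}: it now follows from the same Lemma~\ref{lem:root} and the Hodge index theorem on a K3 surface. The rank estimates for $K$ come from a single congruence.

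In this way we avoid the Cohn--Elkies tables, the classification of $2$-elementary lattices and their discriminant forms, and the twelve hyperbolic models of \cite{FWZ} with their Voronoi cells and reduction algorithms. We use instead classical theorems on K3 surfaces, recalled in \S\ref{sec:K3}. No statement of \cite{FWZ} or \cite{Mon} is assumed.

\section{The Case of Order Two}
\subsection{Two-Elementary Lattices}
We use unimodular gluing in the following form \cite[\S\S~1.5--1.6]{Nik79}. Let $D$ be a primitive nondegenerate sublattice of an even unimodular lattice $L$. The orthogonal projections map $L$ onto $D^\vee$ and onto $(D^\perp)^\vee$, and identify both $A_D$ and $A_{D^\perp}$ with $L/(D\oplus D^\perp)$. Isometries of $D$ and $D^\perp$ extend to $L$ if they induce the same map on this group.

A lattice $N$ is \emph{$2$-elementary} if $A_N\simeq(\Z/2\Z)^{\ell}$, and we then write $\ell=\ell(A_N)$. Let $\rk_2N$ be the rank of the bilinear form of $N$ modulo $2$. We write $N(t)$ for $N$ with its form multiplied by $t$. Root lattices are positive definite.

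\begin{lemma}\label{lem:sub}
Let $N$ be even and $2$-elementary. Then $\rk_2N=\rk N-\ell(A_N)$, and this number is even. Moreover, $N$ has a finite-index sublattice $Q(2)$ with $Q$ unimodular.
\end{lemma}
\begin{proof}
The form modulo $2$ descends to a nondegenerate alternating form on $N/2N^\vee$. This space has dimension $\rk N-\ell(A_N)$, which is therefore an even number $2k$. The preimage in $N$ of a Lagrangian subspace has index $2^k$, so its determinant is $\pm2^{\rk N}$. All its products are even, and dividing them by $2$ gives $Q$.
\end{proof}

The eigenlattices $L_\pm$ of an involution $h$ of an even unimodular lattice $L$ are $2$-elementary, because $L_\pm^\vee=\frac12(1\pm h)L$. Their discriminant groups are isomorphic, so
\begin{equation}\label{eq:ranks}
 \rk L_-+\ell(A_{L_-})=\rk L-\rk_2L_+ .
\end{equation}

\subsection{Adjoining a Root}
Let $W$ be a group of isometries of a hyperbolic lattice $L$, generated by reflections in vectors of negative square. The mirrors of the reflections in $W$ are locally finite in $\{x\in L_\R:x^2>0\}$. They cut this set into chambers, which are permuted transitively by $\pm W$. The \emph{simple roots} of a chamber are the primitive vectors that are orthogonal to one of its walls and pair nonnegatively with the chamber.

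\begin{definition}
The group $W$ is \emph{narrow} if the simple roots of one chamber, and hence of every chamber, have the following properties:
\begin{enumerate}
\item[(a)] if $x\in L_\R$ and $(x,\alpha)\ge0$ for all simple roots $\alpha$, then $x^2\ge0$;
\item[(b)] $(\alpha,\beta)\le3$ for all simple roots $\alpha,\beta$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:root}
Let $N$ be a hyperbolic lattice and let $L=N\oplus\Z e$ with $e^2=-2$. Suppose that the reflection in $e$ belongs to a narrow reflection group of $L$. Let $v\in N_\R$ satisfy $v^2=2(n-1)\ge4$. Then there are a simple root $\alpha$ of some chamber and a nonzero $a\in N$ such that
\[
 a^2=\alpha^2+2,\qquad 0\le(a,v)<n .
\]
\end{lemma}
\begin{proof}
The vector $v$ lies on the mirror $e^\perp$. Take a point of $e^\perp$ close to $v$ that lies on no other mirror, and take the adjacent chamber on which $e$ is positive. This chamber has $e$ as a simple root and contains $v$ in its closure. Now
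\[
 (2v-ne)^2=-2(n-2)^2<0 .
\]
By (a), some simple root $\alpha=a-ke$, with $a\in N$ and $k\in\Z$, pairs negatively with $2v-ne$. Together with $(\alpha,v)\ge0$, this gives
\[
 0\le(a,v)<nk .
\]
Thus $k\ge1$, while (b) gives $2k=(\alpha,e)\le3$. Hence $k=1$ and $a^2=\alpha^2+2$. Finally $a\ne0$, because $e$ and $-e$ cannot both be simple.
\end{proof}

Let $I_{1,r}$ be the lattice with an orthogonal basis $e_0,\dots,e_r$ of squares $1,-1,\dots,-1$. For $2\le r\le15$, Vinberg \cite[\S~4.1 and Table~4]{Vin} shows that the chambers of its full reflection group have finite volume, so that (a) holds. The simple roots of one chamber are $e_i-e_{i+1}$ for $1\le i\le r$, where $e_{r+1}=0$, together with
\[
 e_0-e_1-e_2-e_3,\qquad
 3e_0-\sum_{i=1}^{11}e_i\quad(r\ge10),\qquad
 4e_0-2e_1-\sum_{i=2}^{15}e_i\quad(r\ge14).
\]
They have square $-1$ or $-2$, and two distinct ones have product $0$ or $1$. So for $2\le r\le15$ the full reflection group of $I_{1,r}(2)$ is narrow, with simple roots of square $-2$ or $-4$.

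\subsection{Short Vectors for Involutions}
\begin{proposition}\label{prop:two}
Theorem~\ref{thm:lattice} holds if $F$ has order two.
\end{proposition}
\begin{proof}
Put $r=\rk N$. The lattice $N$ is $2$-elementary, and $\ell(A_N)\le24-r$ by \eqref{eq:ranks}. We have $r\ge2$, since $\Z v$ is not $2$-elementary.

Suppose $r\le15$, and take $Q(2)\subset N$ as in Lemma~\ref{lem:sub}. The lattice $Q\oplus\langle-1\rangle$ is odd, indefinite and unimodular, hence isometric to $I_{1,r}$ \cite[Ch.~V]{Ser}. Thus $Q(2)\oplus\langle-2\rangle\simeq I_{1,r}(2)$, and Lemma~\ref{lem:root} applies to $Q(2)$ and $v$. It gives a nonzero $a\in N$ with $a^2\in\{0,-2\}$ and $0\le(a,v)<n$. Since $(a,v)$ is an integer and $a^2\le0$, this is a short vector.

Suppose $r\ge16$ and that there is no short vector. Let $P$ be the orthogonal projection of $N$ to $v^\perp$, with the sign of the form reversed. It is positive definite of rank $s=r-1$, where $15\le s\le20$. As $v$ is primitive,
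\[
 \det P=|A_N|/v^2\le2^{21-s}.
\]
Each nonzero $y\in P$ has a lift $a\in N\setminus\Q v$ with $|(a,v)|\le v^2/2$. This lift is not short, so $\|y\|^2\ge-a^2\ge4$. By Blichfeldt \cite{Bli}, the minimal square of a nonzero vector of $P$ is at most $\frac2\pi\,\Gamma(2+\frac s2)^{2/s}(\det P)^{1/s}$. Therefore
\[
 u_s:=\frac{(4\pi)^s}{\Gamma(2+s/2)^2}\le2^{21}<2.1\cdot10^6 .
\]
But $u_{15}>2.16\cdot10^6$, $u_{16}>2.9\cdot10^6$, and $u_{s+2}/u_s=(8\pi/(s+4))^2>1$ for $s\le21$. This is a contradiction.
\end{proof}

\section{The Cases of Higher Order}
In this section $F$, $v$ and $N$ are as in Theorem~\ref{thm:lattice}, and $F$ has order $m=2^k\ge4$. We assume that $(N,v)$ has no short vector and derive a contradiction.

\subsection{Reduction to Rank Sixteen}
For a definite lattice $D$, let $\mu(D)$ be its squared covering radius, computed with the positive sign of the form. It is additive in orthogonal sums and does not increase on passing to an overlattice of finite index. By \cite[Ch.~4]{CS},
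\[
 \mu(A_1)=\tfrac12,\qquad \mu(D_4)=\mu(E_8)=1,\qquad \mu(D_6)=\tfrac32 .
\]
Let $D$ be a primitive negative-definite sublattice of an even unimodular lattice $L$. Lifting to $L$ and then translating by $D$, we find for every $y\in(D^\perp)^\vee$ a vector
\begin{equation}\label{eq:lift}
 x\in L\cap(y+D_\Q)\quad\text{with}\quad x^2\ge y^2-\mu(D).
\end{equation}

We also need the following consequence of the Leech embedding lemma. Let $S\ne0$ be an even positive-definite $2$-elementary lattice with no vector of square $2$, and suppose that $\rk S\le20$ and $\rk S+\ell(A_S)\le24$. Then $S$ is the $(-1)$-eigenlattice of an involution of the Leech lattice (\cite[Appendix~B.2]{GHV}, \cite[Corollary~4.19]{MM}). Hence $S$ is $E_8(2)$, $D_{12}^+(2)$ or the Barnes--Wall lattice $BW_{16}$, with $\ell(A_S)=8,12,8$ respectively \cite[Table~1]{HM}.

Let $R$ and $C$ be the eigenlattices of $F^{m/2}$ on $M$ for the eigenvalues $1$ and $-1$. The next lemma is \cite[Lemma~3.2]{FWZ}; the use of $v/2$ in its proof goes back to \cite{Mon}.

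\begin{lemma}\label{lem:E8}
We have $C\subset N\cap v^\perp$, $C\simeq E_8(-2)$ and $m\in\{4,8\}$.
\end{lemma}
\begin{proof}
The lattice $R$ contains $M^F$ and $v$, so $R_\R$ contains a positive four-space. Thus $C$ lies in $N\cap v^\perp$ and is negative definite of rank at most $20$. A vector of square $-2$ in $C$ would be short. By \eqref{eq:ranks}, $C(-1)$ is one of the three lattices above.

Suppose it is $D_{12}^+(2)$ or $BW_{16}$. We claim that $\mu(C)\le4$. For $BW_{16}$ this holds because it contains $E_8(2)\oplus E_8(2)$. For the other lattice, let $x\in\R^{12}$ and let $t_i\le\frac12$ be the distance from $x_i$ to $\Z$. Round the coordinates, correcting the parity in the first one if necessary. This bounds the squared distances from $x$ to the two cosets of $D_{12}$ in $D_{12}^+$ by
\[
 \sum t_i^2+1-2t_1\qquad\text{and}\qquad\sum(\tfrac12-t_i)^2+2t_1 .
\]
Their sum is at most $4$, so $\mu(D_{12}^+)\le2$, and the claim follows.

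In both cases $\ell(A_R)=\rk R$, so $R^\vee=\frac12R$ contains $v/2$. By \eqref{eq:lift}, there is $a\in M\cap(v/2+C_\Q)$ with $a^2\ge1-4$, hence $a^2\ge-2$. It lies in $N$, satisfies $(a,v)=v^2/2$, and is not in $\Q v$ because $v$ is primitive. So $a$ is short, a contradiction. Therefore $C\simeq E_8(-2)$.

Now $F|_C$ lies in the Weyl group $O(E_8)$ and has a primitive $m$-th root of unity as an eigenvalue. Some basic invariant of this group is nonzero on the corresponding eigenvector, and then $m$ divides its degree (cf.\ \cite{Spr}). The degrees are $2,8,12,14,18,20,24,30$, so $m\le8$.
\end{proof}

Put $J=F^{m/4}$, so that $J^2=1$ on $R$ and $J^2=-1$ on $C$. On $C^\vee=\frac12C\simeq E_8(-\frac12)$, the map $1+J$ multiplies the form by $2$. Hence
\[
 E:=(1+J)C^\vee=(1-J)C^\vee\simeq E_8(-1).
\]
This lattice contains $(1+J)(1-J)C^\vee=C$, with index $16$. Write $x=x_R+x_C$ for the orthogonal decomposition of $x\in M$, and set
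\[
 K=\{x_R: x\in M,\ x_C\in E\},\qquad R\subset K\subset R^\vee .
\]
The lattice $K$ is $F$-invariant of rank $16$. Let $K_\pm$ be the eigenlattices of $J$ on $K$.

\begin{lemma}\label{lem:K}
The lattice $K$ is even and unimodular, and it has the following properties.
\begin{enumerate}
\item[(i)] No $b\in K\cap N_\Q$ satisfies $b^2\ge0$ and $0<(b,v)\le v^2/2$.
\item[(ii)] The map $p_\pm(x)=(1\pm J)x_R$ sends $M$ into $K_\pm$, and the form modulo $2$ has rank $4$ on $p_\pm(M)$. In particular, $\rk_2K_\pm\ge4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $M$ and $E$ are even, so is $K$. It is unimodular because $|A_R|=2^8$ and $[K:R]=[E:C]=16$.

(i) As $\mu(C)=2$, such a $b$ lifts by \eqref{eq:lift} to a vector $a\in N$ with $a^2\ge-2$ and $(a,v)=(b,v)$. Since $v$ is primitive and $0<(a,v)<v^2$, we have $a\notin\Q v$. So $a$ would be short.

(ii) The $C$-component of $(1\pm J)x$ lies in $E$, so $p_\pm(x)\in K_\pm$. For $x,y\in M$, the integrality of $(x,(1\pm J)y)$ gives
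\[
 (p_\pm(x),p_\pm(y))=2\,(x_R,(1\pm J)y_R)\equiv-2\,(x_C,(1\pm J)y_C)\pmod2 .
\]
Here $x_C$ and $y_C$ range over $C^\vee$, on which the form $-2(\,,\,)$ is unimodular. So the rank in question is the rank of $1\pm J$ on $C^\vee/2C^\vee$, which is $\dim_{\F_2}E/C=4$.
\end{proof}

\subsection{Nonnegative Vectors From K3 Surfaces}\label{sec:K3}
We recall three facts about K3 surfaces.
\begin{enumerate}
\item An even hyperbolic lattice $L$ of rank at most $20$, whose discriminant group is generated by fewer than $22-\rk L$ elements, embeds primitively in the K3 lattice \cite[Corollary~1.12.3]{Nik79}. By surjectivity of the period map, it is the Picard lattice of a projective K3 surface $Y$.
\item If $L$ is also $2$-elementary, the Torelli theorem gives an involution of $Y$ acting as $1$ on $L$ and as $-1$ on $L^\perp$. If $\rk L+\ell(A_L)\le16$, its fixed locus is a smooth curve with a component of genus $(22-\rk L-\ell(A_L))/2$ \cite[Theorem~4.2.2]{Nik83}.
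\item The ample cone of $Y$ is a chamber for the group generated by reflections in vectors of square $-2$, and its simple roots are the classes of smooth rational curves \cite[Ch.~8]{Huy}. If $\rk L\ge3$ and $L$ has a vector of square $-2$, these classes generate a dense subcone of the closed cone of curves \cite{Kov}.
\end{enumerate}

\begin{proposition}\label{prop:K3}
Let $B$ be an even hyperbolic $2$-elementary lattice with $\rk B+\ell(A_B)\le12$, and let $v\in B$ satisfy $v^2\ge4$. Then some $b\in B$ satisfies $b^2\ge0$ and $0<(b,v)\le v^2/2$.
\end{proposition}
\begin{proof}
If $\rk B=1$, then $v=jb$ with $b^2=2$ and $j\ge2$, and this $b$ works. Otherwise, apply (1)--(3) to $L=B\oplus\langle-2\rangle$. We show that the group generated by the $(-2)$-reflections of $L$ is narrow. By (3), a real class that is nonnegative on all simple roots is nef, which proves (a).

By (2), the involution fixes pointwise a smooth curve $Z$ of genus at least $4$, so $Z^2\ge6$. A smooth rational curve $\alpha$ is the only effective divisor in its class, so the involution preserves it. If $\alpha$ is fixed pointwise, it is disjoint from $Z$. If not, it has exactly two fixed points. At these its tangent line has eigenvalue $-1$, so it is transverse to the fixed locus. In both cases $0\le(Z,\alpha)\le2$. For two such curves, the Hodge index theorem gives
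\[
 2(\alpha,\beta)-4=(\alpha+\beta)^2\le\frac{(Z,\alpha+\beta)^2}{Z^2}\le\frac{16}{6}.
\]
Thus $(\alpha,\beta)\le3$, which proves (b).

Lemma~\ref{lem:root} now gives a nonzero $b\in B$ with $b^2=0$ and $0\le(b,v)\le v^2/2$. We have $(b,v)\ne0$ because $B\cap v^\perp$ is negative definite.
\end{proof}

\subsection{Orders Four And Eight}
\begin{lemma}\label{lem:noh}
There is no involution $h$ of $K$ that fixes $M^F$ pointwise, sends $v$ to $-v$, and satisfies $\rk_2K^h\ge4$.
\end{lemma}
\begin{proof}
The $(-1)$-eigenlattice $B$ of such an $h$ contains $v$ and lies in $N_\Q$, so it is hyperbolic. It is even and $2$-elementary, and $\rk B+\ell(A_B)\le16-4$ by \eqref{eq:ranks}. Proposition~\ref{prop:K3} then contradicts Lemma~\ref{lem:K}(i).
\end{proof}

\begin{proposition}\label{prop:higher}
Theorem~\ref{thm:lattice} holds if $F$ has order $m=2^k\ge4$.
\end{proposition}
\begin{proof}
We keep the assumption that there is no short vector, so $m$ is $4$ or $8$. If $m=4$, then $F=J$, and $h=F|_K$ contradicts Lemma~\ref{lem:noh} by Lemma~\ref{lem:K}(ii).

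Let $m=8$, so $J=F^2$. Then $K_+$ contains $M^F$ and $v$. Hence $K_-$ is negative definite and lies in $N_\Q\cap v^\perp$. Put $q=\rk K_-$ and $\ell=\ell(A_{K_-})$. Lemma~\ref{lem:K}(ii) says that
\begin{equation}\label{eq:ql}
 \rk_2K_-=q-\ell\ge4,\qquad \rk_2K_+=16-q-\ell\ge4 .
\end{equation}
Since $F^2=-1$ on $K_-$, the rank $q$ is even. By Lemma~\ref{lem:sub}, so is $\ell$. Thus $\ell\in\{0,2,4\}$. We will use that a positive-definite unimodular lattice of rank $q\le10$ is $\Z^q$ or $E_8\oplus\Z^{q-8}$ \cite[Ch.~16]{CS}.

\smallskip
\emph{Case $\ell\le2$.} It suffices to find $\tau\in O(K_-)$ with $\tau^2=1$ that agrees with $F$ on $A_{K_-}$ and whose fixed lattice has $\rk_2\ge4$. Indeed, $F|_{K_+}\oplus\tau$ then extends to an involution of $K$, contradicting Lemma~\ref{lem:noh}. If $F$ is trivial on $A_{K_-}$, take $\tau=\id$.

Otherwise $\ell=2$, $q\in\{6,8,10\}$, and $F$ exchanges the two elements of a basis of $A_{K_-}$. Represent them by $x,Fx\in K_-^\vee$. From $F^2=-1$ we get $(x,Fx)=0$. Nondegeneracy of the discriminant pairing then forces $x^2\in\frac12+\Z$, so $(x+Fx)^2=2x^2$ is odd. Thus $K_-$ is the even sublattice of the odd unimodular lattice $K_-+\Z(x+Fx)$, which up to sign is $\Z^q$ or $E_8\oplus\Z^2$. Let $\tau$ change the sign of the last coordinate. Like $F$, it fixes the class of $x+Fx$ and exchanges the other two nonzero classes, which are represented by $(\frac12,\dots,\frac12,\pm\frac12)$. Its fixed lattice contains $D_{q-1}(-1)$ or $E_8(-1)$, and hence $A_4(-1)$. Since $\det A_4=5$ is odd, $\tau$ is as required.

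\smallskip
\emph{Case $\ell=4$.} By \eqref{eq:ql}, we have $q=8$ and $\dim K_+/2K_+^\vee=4$. So $p_+(M)$ maps onto $K_+/2K_+^\vee$, by Lemma~\ref{lem:K}(ii). As $(v,p_+(x))=2(v,x)$ is even for all $x\in M$, it follows that $v/2\in K_+^\vee$.

By Lemma~\ref{lem:sub}, $K_-(-1)$ contains $E_8(2)$ or $\Z^8(2)=A_1^8$ with index $4$. In the second case it is obtained from $A_1^8$ by gluing along a two-dimensional binary code of length $8$ whose weights are divisible by $4$. Such a code is spanned by two words of weight $4$ that share $0$ or $2$ positions, so $K_-(-1)$ is $D_4^2$ or $D_6\oplus A_1^2$. In all cases $\mu(K_-)\le\frac52$.

Now \eqref{eq:lift} gives $b\in K\cap(v/2+(K_-)_\Q)$ with $b^2\ge1-\frac52$, hence $b^2\ge0$. Since $b\in N_\Q$ and $(b,v)=v^2/2$, this contradicts Lemma~\ref{lem:K}(i).
\end{proof}

\section{Proof of the Main Theorem}
Let $X$ be of $K3^{[n]}$-type, with symplectic form $\sigma$, and put $H=H^2(X,\Z)$. For $n\ge2$, Markman \cite[Corollary~9.5]{Mar} constructs a primitive embedding $H\subset M$, canonical up to $O(M)$. Its image is $v^\perp$ for a primitive vector $v$ with $v^2=2(n-1)$.

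We use the description of the walls of the K\"ahler cone, due to Bayer--Macr\`i \cite{BM} for moduli spaces of sheaves and extended in \cite[Theorem~1]{BHT} and \cite{MonCone}. It implies that no K\"ahler class is orthogonal to a vector $a\in M\setminus\Q v$ with
\begin{equation}\label{eq:wall}
 (a,\sigma)=0,\qquad a^2\ge-2,\qquad |(a,v)|\le v^2/2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\le2$ the group $A_H$ has order at most two, so $G$ acts trivially on it. Let $n\ge3$, and suppose that $f\in G$ acts nontrivially on $A_H$. Then it acts as $-\id$ \cite[Lemma~9.2]{Mar}, so $f^*$ extends to an isometry $F$ of $M$ of finite order with $F(v)=-v$. Summing a K\"ahler class over $G$ gives an invariant K\"ahler class $\kappa$, and $F$ is the identity on the positive three-space $\langle\kappa,\operatorname{Re}\sigma,\operatorname{Im}\sigma\rangle$. The short vector given by Theorem~\ref{thm:lattice} is orthogonal to this space. It therefore satisfies \eqref{eq:wall} and is orthogonal to $\kappa$, which is impossible. Hence $G$ acts trivially on $A_H$.

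Put $L=H$ if $n=1$. If $n\ge2$, put $L=M$ and extend the action of $G$ by fixing $v$, as the first part allows. In both cases $S_G(H)$ is the orthogonal complement of $L^G$ in the unimodular lattice $L$. Gluing identifies $A_{S_G(H)}$ equivariantly with $A_{L^G}$, on which $G$ acts trivially.
\end{proof}

\end{document}
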